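\documentclass[reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmx}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Lr}{\mathcal{L}_{\mathrm{r}}}
\newcommand{\Lor}{\mathcal{L}_{\mathrm{or}}}
\newcommand{\Log}{\mathcal{L}_{\mathrm{og}}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\ac}{ac}

\title[Automorphisms and definable henselian valuations]{Automorphisms and definable henselian valuations on ordered fields}
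\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Dittmann, Jahnke, Krapp and Kuhlmann: a henselian valuation on an ordered field that can be defined in the language of ordered rings can also be defined in the language of rings. We show that such a valuation is preserved by \emph{every} field automorphism fixing the parameters, whether or not the automorphism respects the ordering, and then apply Svenonius' Theorem. The argument needs no case analysis of value groups or residue fields. It also shows that the definition in the language of rings requires \emph{no new parameters}.
\end{abstract}

\maketitle

\section{Introduction}

Henselian valuation rings can often be recovered from the arithmetic of the underlying field by a first-order formula. Such definitions\footnote{Parameters are allowed in definitions unless we restrict them explicitly.} are a basic tool in decidability questions and in the model-theoretic classification of fields (see the survey \cite{fehmjahnke}). If the field is ordered, there are two natural languages in which to look for them: the language of rings $\Lr=\{+,-,\cdot,0,1\}$ and the language of ordered rings $\Lor=\Lr\cup\{<\}$.

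Dittmann, Jahnke, Krapp and Kuhlmann \cite{djkk} found that the ordering can help to define a \emph{convex} valuation \cite[Examples~3.5 and~3.6]{djkk}, but never helps to define a \emph{henselian} one \cite[Theorem~6.4]{djkk}. Their proof of the second result starts from the stable embeddedness of the value group. This settles the case in which the given valuation has an $\Lr$-definable henselian refinement \cite[Corollary~4.4]{djkk}. The obvious candidate for a refinement, the canonical henselian valuation, need not be definable, and the bulk of their argument is a case analysis that gets around this obstacle. We are not aware of another proof in the literature.

In this note, we observe that the refinement does not have to be \emph{definable}. It suffices that it is \emph{invariant} under field automorphisms, and the canonical henselian valuation has this property by its very definition. Invariance then passes to its $\Lor$-definable coarsenings. As this holds in every elementary extension, Svenonius' Theorem turns invariance into $\Lr$-definability. The use of implicit definability for valuations is well established: the closely related theorem of Beth is applied, for instance, in \cite{jahnkekoenigsmann}, \cite{krs} and \cite[Section~2]{bdjt}.

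We proceed in three steps. Section~\ref{sec:prelims} records the classical results on which we rely. In Section~\ref{sec:values} we derive the stable embeddedness of the value group, keeping track of parameters (see Proposition~\ref{prop:values}). Section~\ref{sec:henselian} contains the invariance argument (see Proposition~\ref{prop:invariant}) and a comparison with the original proof (see Remark~\ref{rmk:comparison}). No result of \cite{djkk} is used. We obtain the following statement, whose case $A=K$ is the main theorem of \cite{djkk}.\footnote{The proof is given under Theorem~\ref{thm:main}.}

\begin{thmx}
Let $v$ be a henselian valuation on an ordered field $(K,<)$ and let $A\subseteq K$. If $v$ is $\Lor$-definable with parameters from $A$, then $v$ is $\Lr$-definable with parameters from $A$.
\end{thmx}

\section{Preliminaries}\label{sec:prelims}

The valuation ring, maximal ideal, residue field and value group of a valued field $(K,u)$ are written $\OO_u$, $\MM_u$, $Ku$ and $uK$, and $\ol{x}$ is the residue of $x\in\OO_u$. The language of ordered groups is $\Log=\{+,-,0,<\}$. We say \emph{$A$-$\LL$-definable} for `definable in $\LL$ with parameters from $A$', and we call a valuation definable if its valuation ring is. The subring generated by $A\subseteq K$ is denoted by $\Z[A]$.

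Recall that $u$ is \emph{henselian} if for all $f\in\OO_u[X]$ and $a\in\OO_u$ with $f(a)\in\MM_u$ and $f'(a)\in\OO_u^\times$, the polynomial $f$ has a zero in $a+\MM_u$. For each degree of $f$, this is a first-order condition on $\OO_u$. The trivial valuation is henselian. If $u$ is henselian and $<$ is an ordering on $K$, then $\OO_u$ is convex \cite[Lemma~4.3.6]{englerprestel}. In this case, the residues of the positive units are the positive elements of an ordering on $Ku$ \cite[Proposition~2.2.4]{englerprestel}. In particular, $Ku$ has characteristic $0$.

A subgroup $U$ of an abelian group $G$, written multiplicatively, is \emph{pure} if $U\cap G^n=U^n$ for all $n\geq1$. This holds whenever $G/U$ is torsion-free.

\begin{fact}[{\cite[Corollary~3.3.38]{adh}}]\label{fact:split}
Let $U$ be a pure subgroup of an abelian group $G$. If the group $U$ is $\aleph_1$-saturated, then it is a direct factor of $G$.
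\end{fact}

An \emph{angular component} on $(K,u)$ is a homomorphism $\ac\colon K^\times\to(Ku)^\times$ with $\ac(x)=\ol{x}$ for all $x\in\OO_u^\times$. We put $\ac(0)=0$ and, inside formulas only, $u(0)=0$. The Denef--Pas Theorem \cite{pas} allows arbitrary extra structure on the residue field. We quote it from \cite[Theorem~2.1.1]{cluckersloeser}, taking an ordering as the extra structure. Note that the field sort carries \emph{no} ordering here.

\begin{fact}[Denef--Pas]\label{fact:pas}
Let $(K,u)$ be a henselian valued field with an angular component $\ac$ and an ordering $<$ on $Ku$. Consider the three-sorted structure
\[
\KK=(K,(Ku,<),uK;u,\ac),
\]
whose sorts carry the languages $\Lr$, $\Lor$ and $\Log$. Every parameter-free formula $\chi(\ul{y},z)$, with field variables $\ul{y}$ and a value group variable $z$, is equivalent in $\KK$ to a formula
\[
\bigvee_{i=1}^{n}\Big(\psi_i\big(\ac(f_1(\ul{y})),\dots,\ac(f_m(\ul{y}))\big)\wedge\theta_i\big(u(f_1(\ul{y})),\dots,u(f_m(\ul{y})),z\big)\Big),
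\]
where the $f_j$ are polynomials over $\Z$, the $\psi_i$ are $\Lor$-formulas on the residue field and the $\theta_i$ are $\Log$-formulas on the value group.
\end{fact}

Our last tool is Svenonius' Theorem \cite{svenonius}. We include the standard proof of the version that we need.

\begin{lemma}[Svenonius]\label{lem:svenonius}
Let $\LL\subseteq\LL'$ be languages, let $M$ be an infinite $\LL'$-structure and let $\varphi(x)$ be a parameter-free $\LL'$-formula. Suppose that for every $N\succeq M$, every automorphism of the $\LL$-reduct of $N$ preserves $\varphi(N)$. Then $\varphi(M)$ is $\emptyset$-$\LL$-definable.
\end{lemma}

\begin{proof}
Take an $\aleph_0$-saturated $N\succeq M$ whose $\LL$-reduct is strongly $\aleph_0$-homogeneous, for instance a special model (cf.\ \cite[Section~10.4]{hodges}). Two elements of $N$ with the same $\LL$-type are conjugate under an automorphism of the $\LL$-reduct, so either both or neither satisfy $\varphi$. Since $N$ realises all $1$-types of $\operatorname{Th}(M)$, the sets $[\varphi]$ and $[\neg\varphi]$ of complete $\LL'$-types have disjoint images under restriction to $\LL$. These images are compact, so they are separated by a clopen set of $\LL$-types. The $\LL$-formula given by this clopen set, or its negation, is equivalent to $\varphi$ in $M$.
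\end{proof}

\section{Definable Sets of Values}\label{sec:values}

In an ordered field of power series, the sign of an element is the sign of its leading coefficient. We begin with the well-known analogue for saturated fields, which lets us move the ordering into the residue field.

\begin{lemma}\label{lem:ac}
Every $\aleph_1$-saturated ordered henselian valued field $(K,<,u)$ has an angular component such that $x>0$ if and only if $\ac(x)>0$.
\end{lemma}

\begin{proof}
Let $U=\OO_u^\times\cap K^{>0}$. This group is definable in $(K,<,u)$ and hence $\aleph_1$-saturated. It is pure in $K^{>0}$, as $K^{>0}/U\cong uK$ is torsion-free. By Fact~\ref{fact:split}, there is a homomorphism $\pi\colon K^{>0}\to U$ that is the identity on $U$. For $x>0$, put $\ac(\pm x)=\pm\ol{\pi(x)}$. This map is multiplicative and agrees with the residue map on $\OO_u^\times=\pm U$. It preserves signs because elements of $U$ have positive residue.
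\end{proof}

Apart from the control of parameters, the next statement is contained in \cite[Theorem~4.2]{djkk}, where it is deduced from an embedding theorem of Farr\'e \cite{farre}.

\begin{proposition}\label{prop:values}
Let $(K,<,u)$ be an ordered henselian valued field, let $A\subseteq K$ and let $X\subseteq K^\times$ be $A$-$\Lor$-definable. Then $u(X)$ is $\Log$-definable in $uK$ with parameters from $u(\Z[A]\setminus\{0\})$.
\end{proposition}

\begin{proof}
Let $\varphi(x,\ul{a})$ be an $\Lor$-formula defining $X$, where $\ul{a}$ is a tuple from $A$. That a given $\Log$-formula with given parameters from $u(\Z[A]\setminus\{0\})$ defines $u(X)$ is a first-order statement over $A$ in $(K,<,u)$. We may therefore pass to an $\aleph_1$-saturated elementary extension and choose $\ac$ as in Lemma~\ref{lem:ac}.

Let $\varphi'$ result from $\varphi$ by replacing each atomic subformula $s<t$ by $0<\ac(t-s)$. Then $\varphi'(x,\ul{a})$ defines $X$ in the structure $\KK$ of Fact~\ref{fact:pas}. Hence $u(X)$ is defined by $\chi(\ul{a},z)$, where $\chi(\ul{y},z)$ is the formula
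\[
\exists x\ \big(\varphi'(x,\ul{y})\wedge u(x)=z\big).
\]
Apply Fact~\ref{fact:pas} to $\chi$ and set $c_j=f_j(\ul{a})\in\Z[A]$. The statements $\psi_i(\ac(c_1),\dots,\ac(c_m))$ do not involve $z$. Let $I$ be the set of indices $i$ for which they are true. Then $u(X)$ is defined in $uK$ by
\[
\bigvee_{i\in I}\theta_i\big(u(c_1),\dots,u(c_m),z\big).
\]
If some $c_j$ is zero, the corresponding parameter is $0=u(1)$ by our convention. Thus all parameters are of the required form.
\end{proof}

\section{Henselian Valuations}\label{sec:henselian}

We first recall the canonical henselian valuation (cf.\ \cite[Section~4.4]{englerprestel}), which is particularly easy to construct on an ordered field.

\begin{lemma}\label{lem:finest}
Every ordered field $(K,<)$ has a henselian valuation $u$ such that $\OO_u\subseteq\OO_w$ for all henselian valuations $w$ on $K$. Every field automorphism of $K$ maps $\OO_u$ onto itself.
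\end{lemma}

\begin{proof}
Let $w$ range over the henselian valuations on $K$. The rings $\OO_w$ are convex, so they form a chain. Their intersection is therefore a valuation ring $\OO_u$, with maximal ideal $\MM_u=\bigcup_w\MM_w$. Let $f\in\OO_u[X]$ and $a\in\OO_u$ satisfy $f(a)\in\MM_u$ and $f'(a)\in\OO_u^\times$. Choose $w$ with $f(a)\in\MM_w$. Since $\OO_u\subseteq\OO_w$ and $w$ is henselian, $f$ has a zero in $a+\MM_w\subseteq a+\MM_u$. Hence $u$ is henselian. Finally, a field automorphism permutes the rings $\OO_w$ and so preserves their intersection.
\end{proof}

We now come to the key step. The automorphism in the following statement is \emph{not} assumed to respect the ordering.

\begin{proposition}\label{prop:invariant}
Let $(K,<)$ be an ordered field, let $A\subseteq K$ and let $v$ be an $A$-$\Lor$-definable henselian valuation on $K$. Then $\sigma(\OO_v)=\OO_v$ for every field automorphism $\sigma$ of $K$ that fixes $A$ pointwise.
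\end{proposition}

\begin{proof}
Let $u$ be as in Lemma~\ref{lem:finest} and set $D=u(\OO_v\setminus\{0\})$. As $\OO_u\subseteq\OO_v$, the ring $\OO_v$ is closed under multiplication by $\OO_u^\times$. Thus for all $x\in K^\times$ we have
\begin{equation}\label{eq:pullback}
x\in\OO_v\iff u(x)\in D.
\end{equation}
Since $\sigma(\OO_u)=\OO_u$, the rule $\tau(u(x))=u(\sigma(x))$ defines an automorphism $\tau$ of the \emph{ordered} group $uK$. It fixes $u(\Z[A]\setminus\{0\})$ pointwise, because $\sigma$ fixes $\Z[A]$ pointwise. By Proposition~\ref{prop:values}, the set $D$ is $\Log$-definable over these fixed elements, so $\tau(D)=D$. Now \eqref{eq:pullback} gives, for all $x\in K^\times$,
\[
x\in\OO_v\iff u(x)\in D\iff u(\sigma(x))\in D\iff\sigma(x)\in\OO_v.\qedhere
\]
\end{proof}

It remains to apply this in elementary extensions.

\begin{theorem}\label{thm:main}
Let $(K,<)$ be an ordered field and let $A\subseteq K$. Every $A$-$\Lor$-definable henselian valuation $v$ on $K$ is $A$-$\Lr$-definable.
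\end{theorem}

\begin{proof}
Let $\LL$ and $\LL'$ be the expansions of $\Lr$ and $\Lor$ by constants for the elements of $A$, and let $\varphi(x)$ be an $\LL'$-formula defining $\OO_v$. Consider any $(K^*,<)\succeq(K,<)$. The set $\varphi(K^*)$ is a henselian valuation ring of $K^*$, since this is expressed by a set of $\LL'$-sentences true in $K$. By Proposition~\ref{prop:invariant}, applied to $(K^*,<)$, every automorphism of the $\LL$-reduct of $K^*$ preserves $\varphi(K^*)$. Lemma~\ref{lem:svenonius} now shows that $\OO_v=\varphi(K)$ is $\emptyset$-$\LL$-definable, i.e., $A$-$\Lr$-definable.
\end{proof}

\begin{remark}\label{rmk:comparison}
\begin{enumerate}[(i)]
\item Both this proof and the one in \cite{djkk} rest on a general theorem of Ax--Kochen--Ershov type, here that of Denef--Pas and there that of Farr\'e. The difference lies in what follows stable embeddedness. In \cite{djkk}, almost real closed fields are treated separately, using Hensel minimality and the work of Delon and Farr\'e \cite{delonfarre}. The remaining fields require the definability of canonical $p$-henselian valuations on finite extensions \cite{jahnkekoenigsmann}, definable convex subgroups and a nested case distinction on the value group and the residue field. All of this is replaced here by Lemma~\ref{lem:svenonius} and the three proofs of this section.

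\item The description \eqref{eq:pullback} of a coarsening through the value group also underlies \cite[Corollary~4.4]{djkk}, where the finer valuation is assumed to be $\Lr$-definable. We can drop that assumption because $u$ is chosen afresh in each $K^*$ and does not enter the final formula. In particular, we need no relation between the canonical henselian valuations of $K$ and $K^*$. On the other hand, the formula is obtained by compactness and is not explicit.

\item The proof in \cite{djkk} introduces additional parameters. Taking $A=\emptyset$ in Theorem~\ref{thm:main} shows that the two languages also define the same henselian valuations \emph{without} parameters.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{adh}
\textsc{M.~Aschenbrenner}, \textsc{L.~van den Dries} and \textsc{J.~van der Hoeven},
\textsl{Asymptotic Differential Algebra and Model Theory of Transseries},
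Ann.\ of Math.\ Stud.\ 195 (Princeton Univ.\ Press, Princeton, NJ, 2017).

\bibitem{bdjt}
\textsc{B.~Boissonneau}, \textsc{A.~De~Mase}, \textsc{F.~Jahnke} and \textsc{P.~Touchard},
`Growing spines: ad infinitum et ad infinitesimalia',
Preprint, 2025, arXiv:2512.04932.

\bibitem{cluckersloeser}
\textsc{R.~Cluckers} and \textsc{F.~Loeser},
`Constructible motivic functions and motivic integration',
\textsl{Invent.\ Math.} 173 (2008) 23--121, arXiv:math/0410203.

\bibitem{delonfarre}
\textsc{F.~Delon} and \textsc{R.~Farr\'e},
`Some model theory for almost real closed fields',
\textsl{J.\ Symb.\ Log.} 61 (1996) 1121--1152.

\bibitem{djkk}
\textsc{P.~Dittmann}, \textsc{F.~Jahnke}, \textsc{L.~S.~Krapp} and \textsc{S.~Kuhlmann},
`Definable valuations on ordered fields',
\textsl{Model Theory} 2 (2023) 101--120, doi:10.2140/mt.2023.2.101.
Results are numbered as in arXiv:2206.15301.

\bibitem{englerprestel}
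\textsc{A.~J.~Engler} and \textsc{A.~Prestel},
\textsl{Valued Fields},
Springer Monogr.\ Math.\ (Springer, Berlin, 2005).

\bibitem{farre}
\textsc{R.~Farr\'e},
`A transfer theorem for Henselian valued and ordered fields',
\textsl{J.\ Symb.\ Log.} 58 (1993) 915--930.

\bibitem{fehmjahnke}
\textsc{A.~Fehm} and \textsc{F.~Jahnke},
`Recent progress on definability of Henselian valuations',
\textsl{Ordered Algebraic Structures and Related Topics},
Contemp.\ Math.\ 697 (Amer.\ Math.\ Soc., Providence, RI, 2017) 135--143.

\bibitem{hodges}
\textsc{W.~Hodges},
\textsl{Model Theory},
Encyclopedia Math.\ Appl.\ 42 (Cambridge Univ.\ Press, Cambridge, 1993).

\bibitem{jahnkekoenigsmann}
\textsc{F.~Jahnke} and \textsc{J.~Koenigsmann},
`Uniformly defining $p$-henselian valuations',
\textsl{Ann.\ Pure Appl.\ Logic} 166 (2015) 741--754.

\bibitem{krs}
\textsc{M.~Ketelsen}, \textsc{S.~Ramello} and \textsc{P.~Szewczyk},
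`Definable henselian valuations in positive residue characteristic',
2024, arXiv:2401.06884.

\bibitem{pas}
\textsc{J.~Pas},
`Uniform $p$-adic cell decomposition and local zeta functions',
\textsl{J.\ Reine Angew.\ Math.} 399 (1989) 137--172.

\bibitem{svenonius}
\textsc{L.~Svenonius},
`A theorem on permutations in models',
\textsl{Theoria} 25 (1959) 173--178.

\end{thebibliography}

\end{document}
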